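\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundary rigidity between two curvature bounds]{Boundary rigidity between a lower Ricci bound and an upper sectional bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a compact $n$-manifold with $\Ric\ge (n-1)k$. Suppose its boundary is isometrically immersed, in any codimension, in a CAT$(k)$ manifold $N$, and bends no more in $N$ than in $\Omega$. We prove that $\Omega$ is a convex body in the simply connected space form of curvature $k$. Unless $\Omega$ is a hemisphere, the immersion extends to a totally geodesic embedding of $\Omega$ in $N$. For $k=0$ we also give a sharp inequality for the total mean curvature. These results extend theorems of Miao and Wang from space forms to reference spaces of variable curvature.
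\end{abstract}

\maketitle

\section{Introduction and statement of results}

One way to measure how much the boundary of a compact manifold can bend is to immerse it isometrically in a reference space and compare the two extrinsic curvatures. For scalar curvature, this is the setting of the theorem of Shi and Tam \cite{ST} on quasi-local mass. For Ricci curvature, it was studied by Hang and Wang \cite{HW07,HW09} and by Miao and Wang \cite{MW}, with a space form as the reference space. We show that an upper bound on the sectional curvature of the reference space is enough. The resulting rigidity constrains both manifolds.

All manifolds and maps are smooth. Let $\M^n_k$ be the simply connected space form of curvature $k$. Put $\pi_k=\pi/\sqrt k$ if $k>0$, and $\pi_k=\infty$ if $k\le 0$. By a \emph{CAT$(k)$ manifold} we mean a complete connected Riemannian manifold with sectional curvature at most $k$ and injectivity radius at least $\pi_k$. For $k\le0$, the last condition says that the manifold is simply connected.

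\begin{thm}\label{thm-main}
Let $(\Omega,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary $\Sigma$, and let $k\in\R$. Suppose
\begin{itemize}
\item $\Ric\ge (n-1)kg$;
\item $X:\Sigma\to N$ is an isometric immersion into a CAT$(k)$ manifold of any dimension;
\item $\II(v,v)\ge|\II_X(v,v)|$ for all $v\in T\Sigma$, where $\II$ is the second fundamental form of $\Sigma$ in $\Omega$ for the outward normal, and $\II_X$ is the vector-valued second fundamental form of $X$.
\end{itemize}
Then $\Omega$ is isometric to a convex body in $\M^n_k$. Moreover, either $k>0$ and $\Omega$ is a hemisphere, or $X$ extends to a distance preserving, totally geodesic embedding of $\Omega$ in $N$.
\end{thm}

\begin{remark}
The closest earlier results are \cite[Theorems 1.5 and 1.6]{MW}, where $N$ is a sphere or a hyperbolic space. There $\Omega$ is shown to have constant curvature, and to be a domain in $\M^n_k$ when $\Sigma$ is simply connected. Those proofs, like that of \cite{HW09}, use functions on $N$ whose Hessian is a multiple of the metric. A general CAT$(k)$ manifold has no such functions other than constants.
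\end{remark}

\begin{remark}
The hemisphere is a true exception to the extension statement, as $N=\mathbb S^{n-1}\times\R$ shows for $k=1$. The assumption on the injectivity radius is also needed. For example, a two-dimensional hemisphere of curvature $4$ has $\Ric\ge g$, and its boundary is isometric to a closed geodesic of a flat cylinder.
\end{remark}

When $k=0$, it suffices to compare mean curvatures.

\begin{thm}\label{thm-mean}
Let $(\Omega,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with $\Ric\ge0$, whose boundary $\Sigma\neq\emptyset$ has mean curvature $H\ge0$. Let $X:\Sigma\to N$ be an isometric immersion into a CAT$(0)$ manifold, with mean curvature vector $\vec H_0$. Then
\begin{equation}\label{eq-mean}
\int_\Sigma H\le\int_{\{\vec H_0\ne0\}}\frac{|\vec H_0|^2}{H}.
\end{equation}
If equality holds, then $\Omega$ is flat and $X$ extends to a totally geodesic isometric immersion of $\Omega$ in $N$.
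\end{thm}

\begin{remark}
For Euclidean $N$, inequality \eqref{eq-mean} is in \cite[Theorem 1.2]{MW}. The proof carries over directly when harmonic functions are replaced by harmonic maps. The main work of this paper is the case $k\ne0$ of Theorem \ref{thm-main}. We do not obtain a mean curvature version in that case. In particular, we do not settle \cite[Question 4.1]{MW}.
\end{remark}

Taking $N$ to be a space form in Theorem \ref{thm-main} gives rigidity under a lower Ricci bound. Taking $\Omega$ to be a body in a space form gives rigidity under an upper sectional bound.

\begin{cor}\label{cor-upper}
Let $N$ be a CAT$(k)$ manifold of dimension $n\ge3$. Let $\Sigma$ be a closed, simply connected, immersed hypersurface in $N$ with definite second fundamental form. If the curvature of $N$ equals $k$ on all planes tangent to $\Sigma$, then $\Sigma$ is embedded and bounds a convex body of constant curvature $k$.
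\end{cor}

\begin{remark}
For $k\le0$, results of this type are known from the work of Schroeder and Strake \cite{SS}, Ghomi and Spruck \cite{GS}, and Ghomi \cite{Gh}. We include the corollary to show that these results and those of \cite{MW} are two sides of one comparison.
\end{remark}

To prove Theorem \ref{thm-main}, we compare the distances in $\Omega$ and in $N$ between two points of $\Sigma$. The conclusion resembles Schur's bow lemma, a version of which is used in \cite{Gh}. The method is a two-point maximum principle with parallel variation fields, an idea we take from Andrews and Clutterbuck \cite{AC}. Here both points are constrained to $\Sigma$, and the resulting operator is singular along the diagonal. Rigidity comes from a Hopf type lemma at this singularity.

Section \ref{sec-two} contains the two-point inequality. In Section \ref{sec-dist} we prove Theorem \ref{thm-mean} and the distance comparison. Theorem \ref{thm-main} and Corollary \ref{cor-upper} are proved in Section \ref{sec-rigid}.

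\section{A two-point inequality on the boundary}\label{sec-two}

In this section we assume the hypotheses of Theorem \ref{thm-main}. In particular $\II\ge0$. Write $m=n-1$. Let $\nu$ be the outward unit normal and $\gamma$ the induced metric on $\Sigma$. We regard $\Omega$ as a domain in a larger Riemannian manifold $\widetilde\Omega$. Let $\sn$ solve $\sn''+k\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and put
$$\cs=\sn',\qquad \tn=\sn/\cs,\qquad \ct=\cs/\sn .$$
Let $d$ be the distance in $\Omega$, and define
$$s(x,y)=d_N(X(x),X(y)),\qquad x,y\in\Sigma .$$

\begin{lemma}\label{lem-convex}
Any two points of $\Omega$ are joined by a shortest path which is a geodesic. A geodesic in $\Omega$ that is tangent to $\Sigma$ at one point lies in $\Sigma$. Moreover, $\diam\Omega\le\pi_k$.
\end{lemma}

\begin{proof}
Since $\II\ge0$, two interior points are joined by a minimizing geodesic in the interior \cite{Bi,BGS}. Myers' argument applies to these geodesics. Taking limits gives the first and last claims.

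Let $\rho$ be the distance to $\Sigma$. Since $\nabla^2\rho\le0$ on $\Sigma$, we have $\nabla^2\rho\le C\rho\, g$ near $\Sigma$. Along a unit speed geodesic near $\Sigma$, therefore, $\rho\ge0$ and $\rho''\le C\rho$. If $\rho=\rho'=0$ at one point, Gronwall's inequality gives $\rho\equiv0$.
\end{proof}

Thus a nonconstant geodesic in $\Omega$ with both ends on $\Sigma$ either lies in $\Sigma$, or meets $\Sigma$ only at its ends and does so transversally. In the second case we call it a \emph{chord}.

Let $\sigma:[0,\ell]\to\Omega$ be a unit speed chord from $x$ to $y$. Put
$$c_x=-\la\sigma'(0),\nu\ra>0,\qquad c_y=\la\sigma'(\ell),\nu\ra>0 .$$
Given $v\in T_x\Sigma$ and $w\in T_y\Sigma$, let $x(t)$ and $y(t)$ be the geodesics of $\Sigma$ with these initial velocities. Let $V$ be a field along $\sigma$, orthogonal to $\sigma'$, whose end values are the components of $v$ and $w$ orthogonal to $\sigma'$. There is a variation of $\sigma$ through curves from $x(t)$ to $y(t)$ whose variation field has normal part $V$. By transversality, these curves lie in $\Omega$ for small $|t|$. Their length $L(t)$ is therefore at least $d(x(t),y(t))$. The variation formulas give
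\begin{align}
L'(0)&=\la w,\sigma'(\ell)\ra-\la v,\sigma'(0)\ra,\label{eq-L1}\\
L''(0)&=I(V,V)-c_x\II(v,v)-c_y\II(w,w),\label{eq-L2}
\end{align}
where $I$ is the index form of $\sigma$.

Next suppose $0<s(x,y)<\pi_k$, so that $s$ is smooth near $(x,y)$. Let $\nabla_xs$ and $\nabla_ys$ be its partial gradients on $\Sigma$, and put
$$\bar c_x=\sqrt{1-|\nabla_xs|^2},\qquad \bar c_y=\sqrt{1-|\nabla_ys|^2}.$$
These are the lengths of the components, normal to the immersion, of the end velocities of the unit speed shortest geodesic from $X(x)$ to $X(y)$. Since $|\II_X|\le\II$, we have
\begin{equation}\label{eq-s2}
\frac{d^2}{dt^2}\Big|_{t=0}s(x(t),y(t))\ge I_N(J,J)-\bar c_x\II(v,v)-\bar c_y\II(w,w).
\end{equation}
Here $J$ is the normal Jacobi field along that geodesic determined by $dX(v)$ and $dX(w)$. The lengths $a,b$ of its end values satisfy
$$a^2=|v|^2-\la\nabla_xs,v\ra^2,\qquad b^2=|w|^2-\la\nabla_ys,w\ra^2 .$$
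The curvature bound on $N$ gives
\begin{equation}\label{eq-index}
I_N(J,J)\ge\int_0^s\big((|J|')^2-k|J|^2\big)\ge\frac{(a^2+b^2)\cs s-2ab}{\sn s}.
\end{equation}
The last step holds because, for $s<\pi_k$, the solution of $h''+kh=0$ is the unique minimizer of $\int_0^s(h'^2-kh^2)$ with given end values.

We now choose particular variations. Let $e_1,\dots,e_m$ be parallel orthonormal fields along $\sigma$, orthogonal to $\sigma'$. Define
\begin{align*}
v_i&=e_i(0)+\alpha_i\sigma'(0)\in T_x\Sigma, &\alpha_i&=\la e_i(0),\nu\ra/c_x,\\
w_i&=e_i(\ell)+\beta_i\sigma'(\ell)\in T_y\Sigma, &\beta_i&=-\la e_i(\ell),\nu\ra/c_y .
\end{align*}
Write $\alpha=(\alpha_i)$ and $\beta=(\beta_i)$, and let $\top$ denote projection to $T\Sigma$. The $v_i$ are orthonormal for the quadratic form $|v|^2-\la v,\sigma'(0)\ra^2$ on $T_x\Sigma$. Hence
\begin{equation}\label{eq-Q}
Q_x:=\sum_i\II(v_i,v_i)=H(x)+c_x^{-2}\,\II(\sigma'(0)^\top,\sigma'(0)^\top)\ge0 .
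\end{equation}
The analogous formula holds for $Q_y:=\sum_i\II(w_i,w_i)$.

\begin{prop}\label{prop-two}
Let $x,y\in\Sigma$ be joined by a minimizing chord $\sigma$ of length $\ell<\pi_k$, and suppose $0<s=s(x,y)<\pi_k$. Let $\phi$ be a function near $\ell$ with $\lambda=\phi'(\ell)>0$, and let $\psi$ be a function on $\Sigma\times\Sigma$ near $(x,y)$. If $s-\phi(d)-\psi$ has a local maximum at $(x,y)$, then
\begin{equation}\label{eq-first}
\nabla_xs=-\lambda\sigma'(0)^\top+\nabla_x\psi,\qquad
\nabla_ys=\lambda\sigma'(\ell)^\top+\nabla_y\psi,
\end{equation}
and
\begin{equation}\label{eq-second}
\begin{split}
\sum_i\nabla^2_{\Sigma\times\Sigma}\psi\big((v_i,w_i),(v_i,w_i)\big)
\ge{}&2mk\Big(\lambda\tn\frac\ell2-\tn\frac s2\Big)\\
&-kE\tn\frac s2-\phi''(\ell)|\alpha-\beta|^2\\
&+(\lambda c_x-\bar c_x)Q_x+(\lambda c_y-\bar c_y)Q_y ,
\end{split}
\end{equation}
where
$$E=\sum_i\big(\alpha_i^2-\la\nabla_xs,v_i\ra^2+\beta_i^2-\la\nabla_ys,w_i\ra^2\big).$$
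\end{prop}

\begin{proof}
For each variation above, $L(t)\ge d(x(t),y(t))$ with equality at $t=0$. Hence $(s-\psi)(x(t),y(t))-\phi(L(t))$ has a local maximum at $t=0$. With \eqref{eq-L1}, this proves \eqref{eq-first}.

Now take $(v,w)=(v_i,w_i)$ and $V=he_i$, where $h(\tau)=\cs(\tau-\ell/2)/\cs(\ell/2)$. The corresponding lengths satisfy $L_i'(0)=\beta_i-\alpha_i$. By the Ricci bound,
$$\sum_iI(he_i,he_i)\le m\int_0^\ell(h'^2-kh^2)=-2mk\tn\frac\ell2 .$$
Therefore \eqref{eq-L2} gives
\begin{equation}\label{eq-sumL}
\sum_iL_i''(0)\le-2mk\tn\frac\ell2-c_xQ_x-c_yQ_y .
\end{equation}
Let $s_i(t)$ and $\psi_i(t)$ be the values of $s$ and $\psi$ along the $i$-th variation. Since $2ab\le a^2+b^2$, the right side of \eqref{eq-index} is at least $-k(a^2+b^2)\tn(s/2)$. Also $|v_i|^2=1+\alpha_i^2$ and $|w_i|^2=1+\beta_i^2$. Thus \eqref{eq-s2} gives
\begin{equation}\label{eq-sums}
\sum_is_i''(0)\ge-k(2m+E)\tn\frac s2-\bar c_xQ_x-\bar c_yQ_y .
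\end{equation}
At the maximum, $\psi_i''(0)\ge s_i''(0)-\lambda L_i''(0)-\phi''(\ell)L_i'(0)^2$. Summing over $i$ and using \eqref{eq-sumL} and \eqref{eq-sums} proves \eqref{eq-second}.
\end{proof}

\begin{remark}\label{rmk-zero}
If $\psi=0$, then \eqref{eq-first} gives
$$E=(1-\lambda^2)(|\alpha|^2+|\beta|^2),\qquad \bar c_x^2=1-\lambda^2(1-c_x^2),$$
and similarly at $y$. If also $\lambda\ge1$, then $\bar c_x\le c_x$ and $\bar c_y\le c_y$, so the last line of \eqref{eq-second} is nonnegative.
\end{remark}

\section{Total mean curvature and boundary distances}\label{sec-dist}

We start with the case $k=0$.

\begin{proof}[Proof of Theorem \ref{thm-mean}]
Choose a closed geodesic ball in $N$ containing $X(\Sigma)$ in its interior. It is compact and contractible, has nonpositive curvature, and has convex boundary. By Hamilton's solution of the Dirichlet problem for such targets \cite{Ha}, $X$ extends to a harmonic map $\Phi:\Omega\to N$, smooth up to $\Sigma$. The Bochner formula and the two curvature assumptions give
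\begin{equation}\label{eq-bochner}
\tfrac12\Delta|d\Phi|^2\ge|\nabla d\Phi|^2 .
\end{equation}

We compute the boundary term as in Reilly's formula \cite{Re}. Put $\chi=d\Phi(\nu)$, and let $\{u_j\}$ be an orthonormal frame of $\Sigma$. Then
\begin{equation}\label{eq-bdry}
\begin{split}
\nabla d\Phi(u_j,\nu)&=\nabla_{u_j}\chi-dX(\nabla_{u_j}\nu),\\
\nabla d\Phi(\nu,\nu)&=-\vec H_0-H\chi .
\end{split}
\end{equation}
Since $X$ is isometric,
$$\tfrac12\partial_\nu|d\Phi|^2=\sum_j\la\nabla_{u_j}\chi,dX(u_j)\ra-H-\la\chi,\vec H_0\ra-H|\chi|^2 .$$
The first term on the right has integral $-\int_\Sigma\la\chi,\vec H_0\ra$. Integrating \eqref{eq-bochner}, we get
$$\int_\Omega|\nabla d\Phi|^2+\int_\Sigma H\le\int_\Sigma\big(-2\la\chi,\vec H_0\ra-H|\chi|^2\big)\le\int_{\{\vec H_0\ne0\}}\frac{|\vec H_0|^2}{H}.$$
This proves \eqref{eq-mean}.

If equality holds, then $\nabla d\Phi=0$. Hence $|\chi|^2=|d\Phi|^2-(n-1)$ is constant, and $\vec H_0=-H\chi$ by \eqref{eq-bdry}. There is a point $p$ with $\vec H_0(p)\ne0$; for instance, take a point whose image is farthest from a fixed point of $N$. So $H(p)>0$ and $\chi\ne0$. Equality in \eqref{eq-mean} now reads $\int_\Sigma H=|\chi|^2\int_\Sigma H$, whence $|\chi|=1$. As $\chi(p)$ is normal to the immersion, $d\Phi$ is isometric at $p$. Being parallel, it is isometric everywhere. By the Gauss equation, $\Omega$ has nonpositive sectional curvature. Since $\Ric\ge0$, it is flat.
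\end{proof}

We next compare distances for every $k$.

\begin{prop}\label{prop-dist}
Assume the hypotheses of Theorem \ref{thm-main}, and suppose $\diam\Omega<\pi_k$. Then $s\le d$ on $\Sigma\times\Sigma$.
\end{prop}

\begin{proof}
By scaling, we may take $k\in\{0,-1,1\}$. If $s(x,y)>d(x,y)$, then a shortest path from $x$ to $y$ cannot lie in $\Sigma$, because $X$ preserves the lengths of curves. So it is a chord.

Let $k=0$. The hypothesis implies $H\ge|\vec H_0|$, so equality holds in \eqref{eq-mean}. Thus $X$ extends to an isometric immersion of $\Omega$, and $s\le d$.

Let $k=-1$, and suppose $s-d$ has a positive maximum. Apply Proposition \ref{prop-two} there with $\phi(t)=t$ and $\psi=0$. By Remark \ref{rmk-zero},
$$0\ge 2m\Big(\tanh\frac s2-\tanh\frac\ell2\Big),$$
which contradicts $s>\ell$.

Let $k=1$, and suppose $s>d$ somewhere. Put $F=\sin\big(\frac12\min\{s,\pi\}\big)$. Then $F/\sin(d/2)$ exceeds $1$ somewhere, while its upper limit as $d\to0$ is at most $1$. Choose $\delta>0$ small, and then $\e\in(0,\delta)$ small. The function
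$$\frac{F}{\sin\frac{d-\e}2}\qquad\text{on }\{d\ge\delta\}$$
attains its maximum $\Lambda>1$ at a pair $(x,y)$ with $\delta<\ell=d(x,y)<s(x,y)$. There are two cases.

First suppose $s=s(x,y)<\pi$. Define $\phi$ near $\ell$ by
$$\phi(t)=2\arcsin\Big(\Lambda\sin\frac{t-\e}2\Big).$$
Then $s-\phi(d)$ has a local maximum, equal to zero, at $(x,y)$. Differentiation gives
$$\lambda=\frac{\tan\frac s2}{\tan\frac{\ell-\e}2}>1,\qquad \phi''(\ell)=\frac12(\lambda^2-1)\tan\frac s2 .$$
By Proposition \ref{prop-two} and Remark \ref{rmk-zero},
\begin{equation*}
\begin{split}
0\ge{}&2m\Big(\lambda\tan\frac\ell2-\tan\frac s2\Big)\\
&+(\lambda^2-1)\Big(|\alpha|^2+|\beta|^2-\frac12|\alpha-\beta|^2\Big)\tan\frac s2 .
\end{split}
\end{equation*}
The first term is positive and the second is nonnegative, a contradiction.

Now suppose $s(x,y)\ge\pi$. Move $x$ and $y$ along $\Sigma$ by small distances $t_1$ and $t_2$, to points $x'$ and $y'$. The triangle inequality gives $F(x',y')\ge\cos\frac{t_1+t_2}2$. By maximality,
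$$\sin\frac{d(x',y')-\e}2\ge\sin\frac{\ell-\e}2\,\cos\frac{t_1+t_2}2 .$$
It follows from \eqref{eq-L1} that the chord is orthogonal to $\Sigma$ at both ends. Hence $\alpha=\beta=0$ and $|v_i|=|w_i|=1$. The same inequality, with $t_1=t_2=|t|$, then gives $L_i''(0)\ge-2\tan\frac{\ell-\e}2$ for each $i$. This contradicts \eqref{eq-sumL}.
\end{proof}

\section{Rigidity results}\label{sec-rigid}

We assume the hypotheses of Theorem \ref{thm-main} and prove it in several steps. The first is the case of maximal diameter, for which we use Cheng's test functions \cite{Ch}.

\begin{lemma}\label{lem-diam}
If $k>0$ and $\diam\Omega=\pi_k$, then $\Omega$ is a hemisphere in $\M^n_k$.
\end{lemma}

\begin{proof}
Take $k=1$, and choose $p,q$ with $d(p,q)=\pi$. Put $f_p=\max\{\cos d(p,\cdot),0\}$, and define $f_q$ likewise. By Lemma \ref{lem-convex}, polar coordinates about $p$ cover $\Omega$ up to a null set. The volume density $A$ satisfies $A'\le mA\cot r$ along each minimizing ray. For $r\le\pi/2$ this gives
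$$(\sin^2r-n\cos^2r)A\le-(A\sin r\cos r)' .$$
Integration yields $\int_\Omega|\nabla f_p|^2\le n\int_\Omega f_p^2$, and the same holds for $f_q$. Since $f_pf_q=0$, a suitable linear combination shows that the first nonzero Neumann eigenvalue is at most $n$. By the theorem of Escobar \cite{Es} and Xia \cite{Xi}, the conditions $\Ric\ge(n-1)g$ and $\II\ge0$ force this eigenvalue to be at least $n$, with equality only for the hemisphere.
\end{proof}

From now on suppose $\diam\Omega<\pi_k$, so that $s\le d$. Call a chord from $x$ to $y$ \emph{exact} if its length equals $s(x,y)$. An exact chord is minimizing. The next lemma is the Hopf type argument at the diagonal.

\begin{lemma}\label{lem-hopf}
There exists an exact chord.
\end{lemma}

\begin{proof}
If $\II\equiv0$, then $X$ maps geodesics of $\Sigma$ to geodesics of $N$, and these minimize up to length $\pi_k$. This contradicts $s\le\diam\Omega<\pi_k$. So there is a unit vector $v\in T_p\Sigma$ with $\kappa=\II(v,v)>0$. Let $\sigma_0$ be the geodesic of $\widetilde\Omega$ with initial velocity $v$. Near $p$, it meets $\Sigma$ only at $p$.

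Using a flow box for the geodesic flow, choose a smooth $\R^{2m}$-valued function $\widetilde Z$ near $v$ in the unit tangent bundle of $\widetilde\Omega$. We take it to be constant along flow lines, and to vanish exactly on the flow line through $v$. For distinct nearby points $x,y\in\widetilde\Omega$, let $\theta(x,y)$ be the initial velocity of the short unit speed geodesic from $x$ to $y$. When $\theta(x,y)$ is near $v$, put
$$Z(x,y)=\widetilde Z(\theta(x,y)),\qquad \zeta=|Z|^{12}.$$
Let $B_\delta$ be the closed $\delta$-ball about $v$ in the unit tangent bundle, and set
$$W=\{(x,y)\in\Sigma\times\Sigma:\ 0<d(x,y)\le\delta,\ \theta(x,y)\in B_\delta\}.$$
Below, $o(1)$ denotes a quantity tending to zero with $\delta$. All estimates are uniform on $W$ and in a parameter $\e\in(0,1]$.

For $(x,y)\in W$, the shortest path $\sigma$ is the short geodesic of $\widetilde\Omega$, by Lemma \ref{lem-convex}. Let $\ell$ be its length. Along $\sigma$, the distance to $\Sigma$ vanishes at both ends and has second derivative $-\kappa+o(1)$. So $\sigma$ is a chord. By \eqref{eq-Q} and the definitions of $\alpha$ and $\beta$,
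\begin{equation}\label{eq-asym}
\begin{gathered}
c_x,\,c_y=\Big(\frac\kappa2+o(1)\Big)\ell,\qquad Q_x,\,Q_y=\frac{4+o(1)}{\kappa\ell^2},\\
|\alpha|+|\beta|=O(\ell^{-1}),\qquad|\alpha-\beta|^2=\frac{16+o(1)}{\kappa^2\ell^2}.
\end{gathered}
\end{equation}

We claim that, for $\delta$ small, the function
$$G_\e=s-d+\e(d^3-\zeta)$$
has no positive local maximum in the interior of $W$, for any $\e\in(0,1]$. Suppose $(x,y)$ is such a point. Since $s\le d$, at this point
$$\zeta<\ell^3,\qquad 0\le\ell-s<\e\ell^3 .$$
Let $D$ denote covariant differentiation on $\widetilde\Omega\times\widetilde\Omega$. We have $|DZ|=O(\ell^{-1})$, $|D^2Z|=O(\ell^{-2})$ and $|Z|<\ell^{1/4}$. Hence
\begin{equation}\label{eq-zeta}
|D\zeta|=O(\ell^{7/4}),\qquad|D^2\zeta|=O(\ell^{1/2}).
\end{equation}
The function $\zeta$ does not change when $x$ and $y$ slide along the geodesic through them. Thus $D\zeta$ and $D^2\zeta$ restrict to zero on the plane spanned by $(\sigma'(0),0)$ and $(0,\sigma'(\ell))$. The vector $(v_i,w_i)$ is the sum of a bounded vector and a vector of length $O(\ell^{-1})$ in this plane. Therefore
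\begin{equation}\label{eq-hesszeta}
\begin{split}
\sum_i\nabla^2_{\Sigma\times\Sigma}\zeta\big((v_i,w_i),(v_i,w_i)\big)
&=O\big(\ell^{-1}|D^2\zeta|+\ell^{-2}|D\zeta|\big)\\
&=O(\ell^{-1/2}).
\end{split}
\end{equation}

Apply Proposition \ref{prop-two} with $\phi(t)=t-\e t^3$ and $\psi=\e\zeta$. Then $\lambda=1-3\e\ell^2$ and $\phi''(\ell)=-6\e\ell$. Since $D_x\zeta$ is orthogonal to $\sigma'(0)$, \eqref{eq-first} and \eqref{eq-zeta} give
$$\la\nabla_xs,v_i\ra=-\lambda\alpha_i+O(\e\ell^{7/4}).$$
The same argument applies at $y$, so $E=O(\e)$. Consequently the terms of \eqref{eq-second} that contain $k$ are $O(\e\ell)$.

The same orthogonality gives
$$\la\sigma'(0)^\top,\nabla_x\zeta\ra=c_x\la D_x\zeta,\nu\ra=O(\ell^{11/4}).$$
Hence \eqref{eq-first} implies $\bar c_x^2\le c_x^2+(6+o(1))\e\ell^2$, and so
$$\bar c_x-\lambda c_x\le(3+o(1))\frac{\e\ell^2}{c_x}.$$
By \eqref{eq-asym},
$$(\bar c_x-\lambda c_x)Q_x\le\frac{(24+o(1))\e}{\kappa^2\ell},\qquad
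-\phi''(\ell)|\alpha-\beta|^2=\frac{(96+o(1))\e}{\kappa^2\ell}.$$
The first estimate holds at $y$ as well. Substituting these estimates and \eqref{eq-hesszeta} in \eqref{eq-second}, we obtain
$$O(\e\ell^{-1/2})\ge\frac{(48+o(1))\e}{\kappa^2\ell}.$$
This is impossible for small $\delta$, which proves the claim. Fix such a $\delta$.

Suppose there is no exact chord, so that $s<d$ on $W$. Let $K$ be the set of boundary points of $W$, off the diagonal, at which $\zeta\le d^3$. We check that $K$ is compact. Otherwise there is a sequence in $K$ with $d\to0$, along which $\theta$ converges to a vector of $\partial B_\delta$ tangent to $\Sigma$. The function $\widetilde Z$ vanishes at this vector, so it is a velocity of $\sigma_0$ at a point of $\Sigma$. It must then be $v$, which is not in $\partial B_\delta$.

Hence we can choose $\e>0$ so that $G_\e\le0$ on $K$. Then $G_\e\le0$ on the whole boundary of $W$ off the diagonal. Also $G_\e\le\e d^3$, which tends to zero at the diagonal. The claim now gives $G_\e\le0$ on $W$.

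Finally take $x=p$ and $y=\exp^\Sigma_p(tv)$ with $t>0$ small. Then $Z=O(t)$, so $G_\e\le0$ gives $d-s\ge\e t^3/2$. On the other hand, the expansion of the distance between the ends of a short curve gives
$$d=t-\frac{\kappa^2}{24}t^3+O(t^4),\qquad s=t-\frac{|\II_X(v,v)|^2}{24}t^3+O(t^4).$$
Since $|\II_X(v,v)|\le\kappa$, we get $d-s\le O(t^4)$. This is a contradiction.
\end{proof}

Next we show that exactness spreads.

\begin{lemma}\label{lem-spread}
Let $\sigma$ be an exact chord from $x$ to $y$, of length $\ell$.
\begin{itemize}
\item[a)] Every plane containing $\sigma'$ has curvature $k$.
\item[b)] Let $w\in T_y\Sigma$. Along the shortest geodesic from $X(x)$ to $X(y)$, let $J$ be the normal Jacobi field with $J(0)=0$ and with $J(\ell)$ the normal part of $dX(w)$. Then $|J(\tau)|=|J(\ell)|\sn\tau/\sn\ell$.
\item[c)] Every geodesic from $x$ whose initial velocity points strictly inward, continued until it reaches $\Sigma$, is an exact chord.
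\end{itemize}
\end{lemma}

\begin{proof}
Put $f=s(x,\cdot)$. Every curve in $\Omega$ from $x$ to $y'\in\Sigma$ has length at least $f(y')$, with equality for $\sigma$. By \eqref{eq-L1}, $\nabla f(y)=\sigma'(\ell)^\top$, so $\bar c_y=c_y$. Compare \eqref{eq-L2} with \eqref{eq-s2} and \eqref{eq-index}, taking $v=0$ and $w=w_i$. For every normal field $V$ with $V(0)=0$ and $V(\ell)=e_i(\ell)$, we obtain
$$I(V,V)\ge I_N(J_i,J_i)\ge\ct\ell ,$$
where $J_i$ is the Jacobi field in b) for $w_i$. For $V_i=(\sn\tau/\sn\ell)e_i$, the Ricci bound gives $\sum_iI(V_i,V_i)\le m\ct\ell$. So equality holds throughout for these fields. Each $V_i$ minimizes the index form with its end values, and is therefore a Jacobi field. This proves a). Equality in \eqref{eq-index} proves b) for $w_i$. Every $w$ is a multiple of $w_1$ for some choice of frame, so b) follows.

Let $U$ be the set of strictly inward unit vectors at $x$ that generate exact chords. It is nonempty. By Lemma \ref{lem-convex} and continuity, it is closed in the open hemisphere of inward directions. To prove c), it suffices to show that $U$ contains a neighborhood of $\sigma'(0)$.

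By a), $\sigma$ has no conjugate points. So there is a smooth function $r$ near $y$ that measures length along geodesics from $x$ close to $\sigma$. The Riccati comparison gives $\Delta r\le m\ct r$. By transversality, these geodesics give chords, and hence $r\ge f$ on $\Sigma$ near $y$, with equality at $y$.

For a function $h$ on $\Sigma$ with $|\nabla_\Sigma h|<1$, define
$$P[h]=\operatorname{tr}_{\gamma-dh\otimes dh}\Big(\nabla_\Sigma^2h+\sqrt{1-|\nabla_\Sigma h|^2}\;\II\Big)-m\ct h .$$
This is a quasilinear elliptic operator. Since $\nabla^2r(\nabla r,\cdot)=0$ and $\partial_\nu r>0$ near $y$,
$$P[r]=\Delta r-m\ct r\le0 .$$
By \eqref{eq-s2} and \eqref{eq-index} with $v=0$,
$$\nabla^2_\Sigma f+\sqrt{1-|\nabla_\Sigma f|^2}\;\II\ge(\ct f)(\gamma-df\otimes df),$$
so $P[f]\ge0$. Thus $r-f$ is a nonnegative supersolution of a linear elliptic equation with bounded coefficients near $y$, and it vanishes at $y$. By the strong maximum principle, $r=f$ near $y$. So the nearby chords are exact.
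\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemmas \ref{lem-convex} and \ref{lem-diam}, we may assume $\diam\Omega<\pi_k$. Let $x_0$ be an end of the exact chord given by Lemma \ref{lem-hopf}. By Lemma \ref{lem-spread}, each strictly inward direction $\theta$ at $x_0$ generates a minimizing chord, of some length $\ell(\theta)$, along which the radial curvature equals $k$. Every interior point lies on one of these chords. Hence $\exp_{x_0}$ is a diffeomorphism from $\{\tau\theta:0<\tau<\ell(\theta)\}$ onto the interior of $\Omega$, and in these coordinates
$$g=d\tau^2+(\sn\tau)^2g_{\mathbb S^{m}} .$$
This gives a local isometry from the interior of $\Omega$ to $\M_k^n$. It takes shortest geodesics to geodesics of length less than $\pi_k$, so it preserves distances and has convex image. We may therefore identify $\Omega$ with a convex body in $\M^n_k$.

We next show that all chords are exact. Let $x\in\Sigma$. Since $\II\not\equiv0$, there is a point $y\in\Sigma$ outside the two totally geodesic hyperplanes tangent to $\Sigma$ at $x_0$ and at $x$. Then $y$ is joined by chords to both $x_0$ and $x$. Applying Lemma \ref{lem-spread} c) at $x_0$, at $y$, and then at $x$ shows that all chords from $x$ are exact.

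It remains to extend $X$. The body $\Omega$ lies in a ball of radius less than $\pi_k/2$. For $k>0$ this holds because $\Omega$ is convex and contains no pair of antipodal points. At a point $x\in\Sigma$ farthest from the center of this ball, $\II$ is positive definite. So every other point of $\Sigma$ is joined to $x$ by a chord.

For a strictly inward direction $\theta$ at $x$, let $y(\theta)$ be the other end of the chord and $\ell(\theta)$ its length. For $0<\tau<\ell(\theta)$, define $\Phi(\exp_x\tau\theta)$ to be the point at distance $\tau$ along the shortest geodesic from $X(x)$ to $X(y(\theta))$. This is a smooth map on the interior of $\Omega$.

A variation of $\theta$ produces a normal Jacobi field in $\Omega$ and one in $N$, both vanishing at $\tau=0$. At $\tau=\ell$, both have squared length $|\dot y|^2-\dot\ell^{\,2}$, because $X$ is isometric and the chords are exact. By Lemma \ref{lem-spread} a) and b), their lengths agree for every $\tau$. So $\Phi$ is an isometric immersion. It extends to a $1$-Lipschitz map on $\Omega$, which equals $X$ on $\Sigma$ by construction.

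Any two distinct interior points lie on a chord. Since the chord is exact, its image under $\Phi$ is a shortest path in $N$, parametrized by arc length. Hence $\Phi$ preserves distances and maps geodesics to geodesics. For an interior point $z$, we have $\Phi=\exp_{\Phi(z)}\circ\, d\Phi_z\circ\exp_z^{-1}$. This shows that $\Phi$ is smooth up to $\Sigma$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-upper}]
We begin with the reduction used in \cite{SS,GS}. Let $\eta$ be the unit normal along $\Sigma$. Each plane tangent to $\Sigma$ maximizes the sectional curvature of $N$. Differentiating in the direction $\eta$ gives $\la R^N(v,w)w,\eta\ra=0$ for all tangent vectors $v,w$. By polarization and the Bianchi identity, $\la R^N(u,v)w,\eta\ra=0$ for all tangent $u,v,w$.

The metric and second fundamental form of $\Sigma$ therefore satisfy the Gauss and Codazzi equations for a hypersurface of $\M^n_k$. Since $\Sigma$ is simply connected, it immerses isometrically in $\M^n_k$ with the same second fundamental form. For $n\ge3$, a closed connected immersed hypersurface of $\M_k^n$ with definite second fundamental form is embedded and bounds a convex body $\Omega$. This is Hadamard's theorem for $k=0$; see \cite{dCW} for $k\ne0$. The body $\Omega$ is not a hemisphere. Theorem \ref{thm-main}, applied to $\Omega$ and the given immersion of $\Sigma$ in $N$, proves the corollary.
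\end{proof}

\end{document}
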